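\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\mb}{\overline{m}}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf The First Power Correction to the Charged Current\\[2mm]
Structure Functions \boldmath $F_L^{W^+-W^-}(x,Q^2)$ and $F_2^{W^+-W^-}(x,Q^2)$:\\[2mm]
Charm Mass Logarithms at 3 Loops and to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
At 3-loop order the heavy flavor Wilson coefficients of $F_{L,2}^{W^+-W^-}$ are known in the limit $m^2/Q^2\to0$, where the non-singlet coefficients for $s\to c$ and $s\to u$ coincide. We calculate the leading term of their difference, of $O(m^2/Q^2)$, to all orders in the strong coupling at next-to-leading logarithmic accuracy, for general odd Mellin moment $N$ and with full color dependence. Only two types of operators contribute: $m^2$ times the twist-2 operator, and quasi-partonic four-quark operators. We compute their 2-loop mixing and give the two highest logarithms at 3-loop order in terms of harmonic sums. In the planar limit, and for the unpolarized Bjorken sum rule at any $N_c$, all logarithms of this term follow from the running mass and the twist-2 operator matrix element.
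\end{abstract}

\section{Introduction}

The differences $F_i^{W^+-W^-}=F_i^{W^+}-F_i^{W^-}$, $i=2,L$, measure the valence quark densities of the nucleon. Their first moments enter the Adler and the unpolarized Bjorken sum rules. In the non-singlet sector they are described by a massless Wilson coefficient $C_{q,i}$, its correction $L_{q,i}$ due to charm quark loops, and a coefficient $H_{q,i}$ for the current which turns a light quark into charm.

For $Q^2\gg m^2$ these functions were obtained to 3-loop order in Ref.~\cite{B16}. That work uses the factorization of Ref.~\cite{Buza}, the massive operator matrix element (OME) $A\equiv A_{qq,Q}^{\rm NS}$ \cite{OME}, and the massless coefficients \cite{Davies}; see \cite{Survey} for the present status. The full mass dependence is known at 1-loop order \cite{GKR,Mellin}. At 2-loop order it is known for $L_{q,i}$ \cite{BFF}, and for $H_{q,i}$ both numerically \cite{Gao} and, since recently, analytically \cite{CGL,KMMR}. To our knowledge the power corrections to $H_{q,i}$ have not been available at 3-loop order.

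With the exact coefficients we define
\begin{equation}
\Delta_i=H_{q,i}-C_{q,i}-L_{q,i}.
\end{equation}
For a unitary mixing matrix of two generations the representation given in \cite{B16} takes the form
\begin{equation}\label{SF}
F_i^{W^+-W^-}=2x\Big\{(d_v+s_v-u_v)\otimes(C_{q,i}+L_{q,i})
+\big(|V_{dc}|^2d_v+|V_{sc}|^2s_v\big)\otimes\Delta_i\Big\},
\end{equation}
where $s_v=s-\bar s$. The asymptotic result is $\Delta_i=0$. For an isoscalar target with $s_v=0$ the first term in (\ref{SF}) vanishes too, and $\Delta_i$ is the entire non-singlet contribution.

In this paper we derive the $O(m^2/Q^2)$ term of $\Delta_i$. Let $m$ be the on-shell mass, $\mb$ the $\MS$ mass, $\ell=\ln(Q^2/m^2)$, and $a_s=\alpha_s(Q^2)/(4\pi)$ the coupling for $N_F+1$ flavors. The factorization scale is $\mu^2=Q^2$. For odd $N$ the result reads
\begin{equation}\label{main}
\boxed{\;\Delta_i(N)=\frac{\mb^2(Q^2)}{Q^2}\,A(N)\,
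\Big\{D_i^{(0)}(N)+a_s\big[D_i^{(1)}(N)+\delta_{i2}\,R(N)\big]\Big\}\;}
\end{equation}
with $D_i^{(0,1)}$ given in (\ref{D0})--(\ref{D2}) and $R$ in (\ref{R}). It contains all terms $(m^2/Q^2)\,a_s^k\ell^k$ and $(m^2/Q^2)\,a_s^{k+1}\ell^k$, which we call next-to-leading logarithmic (NLL) accuracy. The 3-loop terms are given in (\ref{L3}) and (\ref{F23}).

The use of the renormalization group for mass logarithms in power corrections follows the treatment of current correlators \cite{CS}. We do not consider the power corrections inside $L_{q,i}$. Neither do we consider the flavor-blind valence terms $\propto d^{abc}d_{abc}$, which start at 3 loops \cite{Asym} and are not part of (\ref{SF}).

\section{The Operator Basis}\label{sec:ope}

Let $s$ denote a massless down-type quark and $J_U^\mu=\bar U_L\gamma^\mu s_L$, with $U=c$ or $u$. Consider the forward Compton amplitude of $J_U$ on a quark with momentum $p$, $p^2=0$. Its non-singlet part is the amplitude for an $s$ quark minus that for a spectator flavor. After mass factorization, its coefficient of $x^{-N}$ for odd $N$ is the $N$th moment of $H_q$ if $U=c$, and of $C_q+L_q$ if $U=u$. Both amplitudes refer to the same theory, which contains $u$ and $c$.

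We use the large momentum expansion \cite{OPE}. At fixed $N$, the expansion of a diagram for $Q^2\to\infty$ is a sum over hard subgraphs which connect the two currents. Each hard subgraph is Taylor expanded in $m$ and in its soft momenta. In the $\MS$ scheme this gives an operator product expansion whose coefficients contain $\mb$ only through integer powers. All logarithms of $m$ reside in the matrix elements. An operator of twist $t$ contributes at order $(m/Q)^{t-2}$.

In a non-singlet diagram both currents lie on the open quark line, and a $U$ line runs between them. Every operator therefore contains the fields $\bar s$ and $s$. There are two cases.

\begin{enumerate}
\item[(i)] \emph{The $U$ line is entirely hard.} The operators are then the same for $U=c$ and $U=u$. Their coefficients differ only by the mass on this line, which enters in even powers because both vertices are left-handed. The terms without this mass cancel in $\Delta_i$, as in the GIM mechanism \cite{GIM}. In particular, all twist-4 operators of this class cancel. At $O(m^2/Q^2)$ only $\mb^2O_N$ is left, where $O_N$ is the twist-2 operator with matrix element $A(N)$.

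\item[(ii)] \emph{A part of the $U$ line is soft.} The operator then contains $\bar s$, $U$, $\bar U$ and $s$, and has twist at least 4. At twist 4 there is no room for a factor $m$, a further field, or a transverse derivative. The operator consists of four left-handed good quark fields and derivatives $n\cdot D$, with $n^2=0$, $n\cdot p=1$. It is quasi-partonic in the sense of \cite{BFLK}, and it enters as the difference of $U=c$ and $U=u$.
\end{enumerate}
To all orders in $a_s$ it follows that
\begin{equation}\label{ope}
\Delta_i=\frac{\mb^2(Q^2)}{Q^2}\,A(N)\sum_{k\ge0}a_s^kD_i^{(k)}(N)+\Delta_i^{4q}
+O\Big(\frac{m^4}{Q^4}\ln^j\frac{Q^2}{m^2}\Big),
\end{equation}
where the $D_i^{(k)}$ do not depend on $m$, and $\Delta_i^{4q}$ is the contribution of class (ii).

The same argument applies to the counterterms of the four-quark operators. Those in which the $U$ line is closed cancel, except for $\mb^2O_N$. Those in which the $s$ line is closed do not contribute to the non-singlet part. The operators in (\ref{ope}) are thus closed under renormalization.

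The term $\Delta_i^{4q}$ vanishes to all orders in two cases.

\emph{The first moment.} Four-quark operators of twist 4 have spin $N\ge2$.

\emph{The planar limit} \cite{tH}. A planar diagram is a disc bounded by the open quark line. The hard subgraph joins the two currents on the boundary and hence cuts the disc in two. The soft part of the $U$ line lies on one side and the external quarks on the other. The former therefore belongs to a vacuum graph of an operator $\bar U\slashed n(n\cdot D)^kU$. This vanishes, since no scalar can be formed from $n$ alone. Hence $\Delta_i^{4q}$ is of relative order $1/N_c^2$.

In both cases the first term of (\ref{ope}) contains every mass logarithm. In particular, the 2-loop constant $D_i^{(2)}$, which is contained in the results of \cite{CGL,KMMR}, then fixes all logarithms at 3 loops.

\section{\boldmath The Structure Function $F_L(x,Q^2)$}

We write $S_{\vec a}\equiv S_{\vec a}(N)$ for the harmonic sums \cite{HS}, and $P=N+1$. The anomalous dimension of $O_N$ is defined by $d\ln O_N/d\ln\mu^2=-a_s\gamma_0-a_s^2\gamma_1-\dots$, with
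\begin{equation}
\gamma_0=C_F\Big[4S_1-3-\frac{2}{NP}\Big].
\end{equation}

The four-quark term starts at $O(a_s^2)$, as shown in Section~\ref{sec:F2}. The coefficients $D_i^{(0,1)}$ can therefore be read off from the known 1-loop result \cite{GKR}. With $\lambda=Q^2/(Q^2+m^2)$, $N_1=N$ and $N_2=N-1$, the moments for $2xF_1$ and $F_2$ are
\begin{align}
H_{q,i}={}&\lambda^{N_i}\Big\{1+a_s\Big[\gamma_0\ln\lambda+2C_F\int_0^1dz\,z^{N-1}r_i(z)\Big]\Big\},\\
r_i={}&-\Big[4+\frac1{2\lambda}+\frac{\pi^2}3+\Big(\frac{1+3\lambda}{2\lambda}-\delta_{i2}\Big)\frac{1-\lambda}{\lambda}\ln(1-\lambda)\Big]\delta(1-z)
-\frac{1+z^2}{1-z}\ln z+\frac{B_i}{(1-z)_+}\nonumber\\
&+(1+z^2)\Big[\frac{2\ln(1-z)-\ln(1-\lambda z)}{1-z}\Big]_+
+\frac{(1-z)b_i}{1-\lambda z}+\frac12\Big[\frac{1-z}{(1-\lambda z)^2}\Big]_+ .
\end{align}
Here $B_1=1-4z+z^2$, $B_2=2-2z^2-2/z$, $b_1=z$ and $b_2=1+2/z$.

We expand in $\eta=1-\lambda$, using $\int_0^1dz\,z^k/(1-\lambda z)=-\ln\eta-S_1(k)+O(\eta\ln\eta)$. The four terms of $r_i$ which depend on $\lambda$ give, in the order in which they appear, the following coefficients of $\eta$:
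\begin{gather}
-\tfrac12-(2-\delta_{i2})\ln\eta,\qquad -2N\ln\eta+4N-\frac1P-2PS_1,\nonumber\\
\begin{cases}\ln\eta+S_1+1/P,&i=1\\ 3\ln\eta+3S_1-2/N,&i=2\end{cases},\qquad
-(N-1)\ln\eta-NS_1+\frac P2 .
\end{gather}
The logarithms add up to $-3N_i\ln\eta$. They cancel upon inserting $m^2=\mb^2(Q^2)[1+a_sC_F(8+6\ell)]$, as (\ref{ope}) requires. With $F_L=F_2-2xF_1$ one obtains
\begin{align}
D_L^{(0)}&=1,\qquad D_2^{(0)}=-(N-1),\label{D0}\\
D_L^{(1)}&=c_2^{(1)}+C_F\Big[4S_1+4-\frac4N+\frac2P\Big],\label{DL}\\
D_2^{(1)}&=-(N-1)\,c_2^{(1)}+C_F\Big[N+11-\frac2N-\frac4P-(6N+2)S_1\Big].\label{D2}
\end{align}
We have used the massless coefficients $c_L^{(1)}=4C_F/P$ and
\begin{equation}
c_2^{(1)}=C_F\Big[2S_1^2-2S_2+3S_1-\frac{2S_1}{NP}+\frac3N+\frac4P+\frac2{N^2}-9\Big].
\end{equation}

The four-quark operators have no tree-level coefficient for $F_L$ \cite{JS}; this is rederived below. They contribute to $\Delta_L$ first at order $a_s^3\ell$, which is beyond NLL accuracy. This establishes (\ref{main}) for $i=L$.

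The remaining factors in (\ref{main}) are standard. At NLL accuracy $A$ is the ratio of the evolution factors from $m^2$ to $Q^2$ for $N_F+1$ and $N_F$ flavors. The running mass is evolved at 2 loops from $\mb^2(m^2)=m^2[1-8C_Fa_s(m^2)]$. One has $A=1+a_s^2A_2+a_s^3A_3+\dots$, where \cite{OME}
\begin{align}
A_2={}&-\tfrac23T_F\gamma_0\,\ell^2-\hat\gamma_1\,\ell+O(1),\\
A_3={}&-\tfrac49T_F\big(\beta_0-\tfrac43T_F\big)\gamma_0\,\ell^3
-\Big[T_F\big(2C_F+\tfrac{10}3C_A\big)\gamma_0+\beta_0\hat\gamma_1+\tfrac43T_F\gamma_1(N_F)\Big]\ell^2+O(\ell),
\end{align}
with $\beta_0=\frac{11}3C_A-\frac43T_F(N_F+1)$ and $\hat\gamma_1=\gamma_1(N_F+1)-\gamma_1(N_F)$. Writing
\begin{equation}
\Delta_i=\frac{\mb^2(Q^2)}{Q^2}\sum_ka_s^k\Delta_i^{(k)},
\end{equation}
the 2- and 3-loop terms for $F_L$ are
\begin{equation}\label{L3}
\Delta_L^{(2)}=A_2+O(1),\qquad \Delta_L^{(3)}=A_3+D_L^{(1)}A_2+O(\ell).
\end{equation}

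\section{\boldmath The Structure Function $F_2(x,Q^2)$}\label{sec:F2}

For $F_2$ the four-quark operators contribute at NLL accuracy. We need their tree-level coefficient, their mixing into $\mb^2O_N$, and their 1-loop evolution. We abbreviate $\kappa=C_F-C_A/2$ and $\bar y=1-y$, etc.

\subsection{The coefficient function}

The tree-level four-quark terms are known \cite{JS}. We derive them in the form needed here. Let $q=-xp+(p\cdot q)n$. For a transverse polarization $\epsilon$ of the $W$ boson, the massless Born amplitude is $\bar u\slashed nu/(x-1)$ for one helicity and zero for the other. Its coefficient of $x^{-N}$ sets the normalization.

In class (ii), one line $s(x_1p)\to U(x_2p)$ absorbs the $W$ boson and emits a hard gluon. A second line $U(x_3p)\to s(x_4p)$ absorbs the gluon and emits the $W$ boson. Only transverse gluons couple, and the two lines give
\begin{equation}
-ig\,\bar u_2\slashed nT^a\Big[\frac{\pi_+}{x_1-x}+\frac{\pi_-}{x_2+x}\Big]u_1,\qquad
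-ig\,\bar u_4\slashed nT^a\Big[\frac{\pi_+}{x_4-x}+\frac{\pi_-}{x_3+x}\Big]u_3 .
\end{equation}
Here $\pi_+=-\slashed\epsilon^*\slashed\epsilon/2$ and $\pi_-=1-\pi_+$ are helicity projectors. The gluon propagator supplies $ix/[Q^2(x_1-x_2-x)]$.

For a longitudinal $W$ boson, current conservation allows one to replace $\epsilon$ by $p$. Both lines then vanish, since $\slashed pu_j=0$. The contributions to $F_2$ and $2xF_1$ are therefore equal.

We introduce the incoming fractions $w=(x_1,-x_2,x_3,-x_4)$, with $\sum_jw_j=0$. Let $\OO[f]$ be the operator with vertex $16\pi^2f(w)\,(\bar u_4\slashed nT^au_3)(\bar u_2\slashed nT^au_1)$, taken as the difference of $U=c$ and $U=u$. Summing the two helicities and expanding in $1/x$ gives
\begin{gather}
\Delta_2^{4q}=\frac{a_s}{Q^2}\,\frac{\langle p|\OO[f_++f_-]|p\rangle}{\bar u\slashed nu},\label{coef}\\
f_+=h_{N-2}(w_1,w_1+w_2,-w_4),\qquad f_-=h_{N-2}(w_2,w_1+w_2,-w_3).
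\end{gather}
The polynomial $h_\nu$ is the sum of all monomials of degree $\nu$ in its arguments.

\subsection{The mixing into \boldmath $\mb^2O_N$}

At $O(g^0)$ the matrix element is a tadpole of $\bar U\slashed n(n\cdot D)^kU$ and vanishes. At $O(g^2)$ a gluon of momentum $k$ joins the closed $U$ line to the incoming or to the outgoing quark. The color factor is $T^aT^bT^aT^b=C_F\kappa$. We work in the gauge $n\cdot A=0$, in $d=4-2\varepsilon$ dimensions, and put $y=n\cdot k$. The first of the two diagrams is
\begin{equation}
-16\pi^2g^2C_F\kappa\int\frac{d^dk}{(2\pi)^d}\,
\frac{\bar u\,\Lambda^\alpha(\slashed p-\slashed k)\gamma^\beta u}{(p-k)^2\,k^2}
\Big(-g_{\alpha\beta}+\frac{k_\alpha n_\beta+n_\alpha k_\beta}{y}\Big),
\end{equation}
with
\begin{align}
\Lambda^\alpha&=\int\frac{d^dl}{(2\pi)^d}\,
\frac{\slashed n(\slashed l+m)\gamma^\alpha(\slashed l-\slashed k+m)\slashed n}{(l^2-m^2)\,[(l-k)^2-m^2]}\,f\nonumber\\
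&=-\frac{4i\,y\,k^\alpha\slashed n}{(4\pi)^{d/2}}\,\Gamma(\varepsilon)\int_0^1dv\,\frac{v\bar v\,f}{(m^2-v\bar vk^2)^{\varepsilon}}+\text{terms}\propto n^\alpha .
\end{align}
In the last line $f$ is taken at $w=(\bar y,y\bar v,yv,-1)$. The term with three antisymmetrized Dirac matrices vanishes between the factors $\slashed n$.

The terms $\propto n^\alpha$ are annihilated by the gluon propagator, while $k^\alpha$ turns its numerator into $k^2n_\beta/y$. We use $\slashed n(\slashed p-\slashed k)\slashed n=2\bar y\slashed n$ and combine the two remaining denominators. The Feynman parameter equals $y$, and the diagram becomes
\begin{equation}\label{twoloop}
16\pi^2\,\frac{8g^2C_F\kappa}{(4\pi)^d}\,\Gamma(2\varepsilon-1)\,(m^2)^{1-2\varepsilon}
\int_0^1dy\int_0^1dv\;\bar y^{1-\varepsilon}(v\bar v)^{\varepsilon}f\;\bar u\slashed nu .
\end{equation}
The diagram for $U=u$ is scaleless, and the counterterm for the subdivergence cancels between $c$ and $u$.

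The second diagram follows from the reflection $w_j\to-w_{5-j}$, under which $f_\pm$ are invariant. It doubles the result. Since $\Gamma(2\varepsilon-1)=-1/(2\varepsilon)+O(1)$, the renormalized matrix element is
\begin{gather}
\frac{\langle p|\OO[f]|p\rangle}{\bar u\slashed nu}=-16\,a_sC_F\kappa\,m^2\Big[\Phi[f]\ln\frac{\mu^2}{m^2}+O(1)\Big],\label{mix}\\
\Phi[f]=\int_0^1dy\int_0^1dv\;\bar y\,f(\bar y,y\bar v,yv,-1).
\end{gather}
The factor $\kappa=-1/(2N_c)$ shows the suppression derived in Section~\ref{sec:ope}.

\subsection{The evolution}

At 1-loop order, quasi-partonic operators evolve by a sum of pair kernels \cite{BFLK,BMR}. The annihilation graphs drop out by the argument of Section~\ref{sec:ope}. Acting on $f$, the kernel is
\begin{gather}
\HH=\sum_{j<k}X_{jk}K_{jk},\qquad X_{jk}=-2\,{\bf T}_j\cdot{\bf T}_k,\qquad
K_{jk}=V_{jk}+V_{kj}-\tfrac32-\theta_{jk}W_{jk},\\
V_{jk}f=\int_0^1\frac{d\alpha}{\alpha}\Big[f-\bar\alpha\,f(w_j\to\bar\alpha w_j,\ w_k\to w_k+\alpha w_j)\Big],\\
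W_{jk}f=\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\,f(w_j\to\bar\alpha w_j+\beta w_k,\ w_k\to\alpha w_j+\bar\beta w_k).
\end{gather}
Here $\theta_{jk}=0$ for the pairs (13) and (24), which have equal helicities, and $\theta_{jk}=1$ otherwise. For a color singlet quark--antiquark pair with $w_j+w_k=0$ this kernel reproduces $\gamma_0$.

The color space has dimension two. If $\Pi_{jk}$ projects the pair $(jk)$ onto a singlet, then
\begin{gather}
X_{12}=X_{34}=N_c\Pi_{12}-\frac1{N_c},\qquad X_{14}=X_{23}=N_c\Pi_{14}-\frac1{N_c},\nonumber\\
X_{13}=X_{24}=2C_F-X_{12}-X_{14}.
\end{gather}
The coefficient (\ref{coef}) is the state $|8_{12}\rangle$, in which the pair (12) is an octet. The diagram (\ref{twoloop}) projects onto $\langle8_{14}|$, since a single gluon couples to the pair (23). We define $\langle X\rangle=\langle8_{14}|X|8_{12}\rangle/\langle8_{14}|8_{12}\rangle$. Then $\langle\Pi_{12}\rangle=\langle\Pi_{14}\rangle=0$, and
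\begin{equation}\label{col}
\langle X_{12}\rangle=\langle X_{14}\rangle=2C_F-C_A,\qquad\langle X_{13}\rangle=2(C_A-C_F).
\end{equation}

The kernel $\HH$ commutes with the reflection. Together with (\ref{mix}) it gives
\begin{equation}\label{rge}
\frac{d\,\OO[f]}{d\ln\mu^2}=-a_s(\mu^2)\Big\{\OO[\HH f]+16\,C_F\kappa\,\Phi[\langle f\rangle]\;\mb^2O_N\Big\},
\end{equation}
where $f$ may now carry a color matrix acting on $|8_{12}\rangle$. The operator $\mb^2O_N$ has the 1-loop anomalous dimension $\gamma_0+6C_F$.

At $\mu=m$ the matrix element of $\OO$ is $O(a_s)$ and free of logarithms. By (\ref{coef}) this initial value contributes only beyond NLL accuracy. Integrating (\ref{rge}) from $m^2$ to $Q^2$ therefore yields (\ref{main}) for $i=2$, with
\begin{equation}\label{R}
R(N)=-16\,C_F\kappa\int_0^\tau d\sigma\,e^{(\gamma_0+6C_F)\sigma}\,\Phi\Big[\big\langle e^{-\sigma\HH}\big\rangle(f_++f_-)\Big],\qquad
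\tau=\frac1{\beta_0}\ln\frac{a_s(m^2)}{a_s(Q^2)} .
\end{equation}
For each $N$, $\HH$ is a finite matrix on the polynomials of degree $N-2$.

\subsection{The 3-loop Wilson coefficient}

We expand (\ref{R}) using $\tau=a_s\ell+\frac12\beta_0a_s^2\ell^2+\dots$ and (\ref{col}). This gives
\begin{align}
\Delta_2^{(2)}={}&-(N-1)A_2-16\,C_F\kappa\,I\,\ell+O(1),\label{F22}\\
\Delta_2^{(3)}={}&-(N-1)A_3+D_2^{(1)}A_2\nonumber\\
&-8\,C_F\kappa\Big[(\beta_0+\gamma_0+6C_F)\,I-(2C_F-C_A)J_a-2(C_A-C_F)J_b\Big]\ell^2+O(\ell).\label{F23}
\end{align}
With $f=f_++f_-$, the three functions are
\begin{equation}\label{IJ}
I=\Phi[f],\qquad J_a=\Phi[(K_{12}+K_{23}+K_{34}+K_{14})f],\qquad J_b=\Phi[(K_{13}+K_{24})f].
\end{equation}
They are evaluated in the Appendix. For odd $N$ they read
\begin{align}
I={}&\Big(N+\frac12\Big)S_2-\frac12S_1^2-\frac NPS_1-\frac2{NP^2},\label{I}\\[2mm]
J_a={}&P\big(4S_1S_2+2S_{2,1}+2S_{-2,1}+S_{-3}\big)-2S_1^3-2S_1S_2-4S_3-2S_1S_{-2}+S_{-3}-6S_{-2,1}\nonumber\\
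&-\frac{3N}{2P}S_1^2-\Big(7N+\frac72-\frac2N+\frac3{2P}\Big)S_2-\Big(2-\frac4N+\frac2P\Big)S_{-2}\nonumber\\
&+\Big(7-\frac6P-\frac1{NP}+\frac3{P^2}\Big)S_1+\frac{12}{NP^2}-\frac2{N^2P}-\frac{2S_1(N+1)}{P^2(N+2)},\label{Ja}\\[2mm]
J_b={}&2P\big(S_1S_2+S_3+2S_{-3}\big)-\frac76S_1^3-\frac12S_1S_2+\frac53S_3-2S_{2,1}-4S_1S_{-2}-2S_{-3}+4S_{-2,1}\nonumber\\
&-\Big(\frac32-\frac1N-\frac1P\Big)S_1^2-\Big(N+\frac52-\frac3{NP}\Big)S_2-4\Big(1-\frac1{NP}\Big)S_{-2}\nonumber\\
&+\Big(1-\frac3P+\frac2{NP^2}\Big)S_1+\frac{2(N-1)(N+2)}{N^2P^3}.\label{Jb}
\end{align}
Only harmonic sums up to weight 3 occur. In $x$ space a factor $N$ acts as $-x\,d/dx$ on the valence density.

\section{Fixed Moments and Large \boldmath $N$}

The lowest moments are
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccc}
$N$&$D_L^{(1)}/C_F$&$D_2^{(1)}/C_F$&$I$&$J_a$&$J_b$\\\hline
1&5&0&0&0&0\\
3&$155/12$&$-175/6$&$5/3$&$20/9$&$10/3$\\
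5&$1729/90$&$-3794/45$&$847/240$&$170219/14400$&$679/72$
\end{tabular}
\end{center}
The closed forms (\ref{I})--(\ref{Jb}) agree at $N=3$ with the direct action of the kernels, and at $N=5$ with a term by term evaluation of the sums in the Appendix.

For $N=3$ the resummation can be written out. Here $f=4(w_1+w_2)$ is an eigenfunction of $K_{12}+K_{34}$, $K_{14}+K_{23}$ and $K_{13}+K_{24}$, with eigenvalues $0$, $4/3$ and $2$. For $N_c=3$ this gives $\HH=56/9-6\Pi_{12}-2\Pi_{14}$. Since ${\rm tr}\,\Pi_{12}\Pi_{14}=1/9$, its eigenvalues are $20/9\pm4/\sqrt3$. Their weights follow from $\langle1\rangle=1$ and $\langle\HH\rangle=56/9$, and
\begin{equation}
R(3)=\frac{160}{27}\sum_\pm\frac{1\pm\sqrt3}{2}\,\frac{e^{\lambda_\pm\tau}-1}{\lambda_\pm},\qquad
\lambda_\pm=\frac{34}3\mp\frac4{\sqrt3}.
\end{equation}

At large $N$ one has
\begin{equation}
I\simeq\zeta_2N,\qquad J_a\simeq4\zeta_2N\ln N,\qquad J_b\simeq2\zeta_2N\ln N .
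\end{equation}
The terms $N\ln N$ then cancel in the square bracket of (\ref{F23}), separately for $C_F$ and $C_A$. This is expected if the corrections $Nm^2/Q^2\sim m^2/W^2$, with $W$ the hadronic mass, arise in the final state and multiply the ordinary quark density. The expansion in the mass requires $W^2\gg m^2$.

\section{The Sum Rules}

The Adler sum rule receives no mass corrections, which requires $\Delta_2(1)=0$. The expressions for $D_2^{(0)}$, $D_2^{(1)}$, $I$, $J_a$ and $J_b$ all vanish at $N=1$.

For the unpolarized Bjorken sum rule no four-quark operator exists, and $A(1)=1$ by fermion number conservation. By (\ref{SF}) and (\ref{ope}), the mass of the produced charm quark changes $\int_0^1dx\,[F_1^{\bar\nu p}-F_1^{\nu p}]$ by
\begin{equation}
|V_{dc}|^2\,\frac{\mb^2(Q^2)}{Q^2}\Big[1+\frac53\,\frac{\alpha_s(Q^2)}{\pi}+\sum_{k\ge2}a_s^k\big(D_L^{(k)}(1)-D_2^{(k)}(1)\big)\Big]
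\end{equation}
at this power. The square bracket is free of mass logarithms to all orders, for any $N_c$.

\section{Conclusions}

We have extended the 3-loop charm corrections to $F_{L,2}^{W^+-W^-}$ beyond the asymptotic limit. The difference between the massive and the massless transition at $O(m^2/Q^2)$ is described by $\mb^2O_N$ and one family of four-quark operators. This leads to the all-order NLL formula (\ref{main}), and to the $\ell^3$ and $\ell^2$ terms at 3 loops in closed form. On an isoscalar target with $s=\bar s$, where the asymptotic non-singlet result vanishes, this term is the leading non-singlet charm effect.

The single logarithm at 3 loops requires the 2-loop constants $D_i^{(2)}$. Beyond the planar limit it also requires the next order in the four-quark sector. We have not evaluated these, nor the 3-loop constant. Eqs.~(\ref{L3}) and (\ref{F22}) also predict the $m^2/Q^2$ logarithms of the exact 2-loop results \cite{CGL,KMMR}. That comparison has not been carried out here.

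\appendix
\section{The Functions \boldmath $I$, $J_a$ and $J_b$}

Let $N$ be odd and $\nu=N-2$. A label $\pm$ marks the contribution of $f_\pm$, and $V_{jk}^\pm=\Phi[V_{jk}f_\pm]$. The quantities (\ref{IJ}) reduce to finite sums by three rules. First,
\begin{equation}
\Phi[w_1^aw_2^bw_3^c]=\frac{(a+1)!\,b!\,c!}{(b+c+1)\,(a+b+c+2)!}.
\end{equation}
Second, if $f$ is expressed through $w_j$ and the two fractions other than $w_k$, then $V_{jk}$ multiplies $w_j^r$ by $S_1(r+1)$. Third, $h_\nu(t_1+t,t_2+t,t_3+t)=\sum_k\binom Nkt^kh_{\nu-k}(t_1,t_2,t_3)$.

The sums are done by summation by parts and with the identities below, whose right-hand sides have the argument $M$:
\begin{gather}
\sum_{j=1}^M\frac{S_1(M-j)}j=S_1^2-S_2,\qquad
\sum_{j=1}^M\frac{S_1(M-j)}{j^2}=S_1S_2-2S_3+S_{2,1},\nonumber\\
\sum_{j=1}^M\binom Mj(-1)^jS_1(j)=-\frac1M,\nonumber\\
g_0(M)\equiv\sum_{j=1}^M\frac{(-1)^{M-j}S_1(j)}{j\binom Mj}=\frac{S_1}{M+1}+(-1)^M(2S_{-2}+S_2)+\frac{(-1)^M-1}{(M+1)^2}.\label{g0}
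\end{gather}
Binomial sums $B_c(N)=\sum_{j\ge1}\binom Njc_jS_1(N-j)$ obey the recurrence
\begin{equation}\label{rec}
N\,[B_c(N)-B_c(N-1)]=B_{jc}(N)+\sum_{j=1}^{N-1}\binom Njc_j .
\end{equation}

\paragraph{The function \boldmath $I$.}
Put $\varphi_{iM}=[S_1(M)-S_1(i)]/(M-i)$, which equals $\Phi[w_1^{i-1}(w_1+w_2)^{M-i-1}]$. On the support of $\Phi$, where $y=w_2+w_3$, one has
\begin{equation}\label{pf}
f_-=\frac{(1-w_3)^N}{w_1}-\frac{w_2^N}{w_1y}-\frac{w_3^N}{y}.
\end{equation}
It follows that
\begin{equation}
I^+=\sum_{1\le i<M\le N}\varphi_{iM}=PS_2-S_1-S_{1,1},\qquad I^-=\frac{S_1}P-\frac2{NP^2}.
\end{equation}

\paragraph{The function \boldmath $J_a$.}
Write $f_+=\sum_{a+b+c=\nu}t_1^at_2^bt_3^c$, with $t=(w_1,w_1+w_2,-w_4)$. The kernels $K_{12}$, $K_{23}$ and $K_{34}$ change only $t_1$, $t_2$ and $t_3$, respectively. Collecting powers, the coefficient of $t_1^at_2^bt_3^c$ is
\begin{align}
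\text{in }K_{12}f_+:&\quad S_1(a)-S_1(b)+S_1(a+b+2)-\tfrac32,\nonumber\\
\text{in }K_{23}f_+:&\quad S_1(b)-S_1(a)-S_1(c)+S_1-\tfrac32 .
\end{align}
The coefficient in $K_{34}f_+$ follows from the first line by $a\leftrightarrow c$. The three add up to
\begin{equation}
E_{abc}=S_1(a+b+2)+S_1(b+c+2)-S_1(b)+S_1-\tfrac92 .
\end{equation}
This chain of three kernels contributes
\begin{align}
J^+_{\rm ch}={}&\sum_{1\le i<M\le N}\varphi_{iM}\Big[S_1(M)+S_1(P-i)-S_1(M-i-1)+S_1-\tfrac92\Big]\nonumber\\
={}&P(S_1S_2+S_{2,1})-3S_{1,1,1}+S_{1,2}+2S_{2,1}-2S_3-NS_2+S_1-2S_{1,1}\nonumber\\
&-\frac{S_{1,1}}P+\frac{2S_1}{P^2}+\big(S_1-\tfrac92\big)I^+ .
\end{align}

For the pair (14) we average $f_+$ over $v$. The result is $\sum_{j=2}^N\binom NjS_1(j-1)\,w_1^{N-j}y^{j-2}$, or equally the same sum with $w_1\to-w_4$ and $y\to-y$. Using (\ref{rec}),
\begin{align}
J_{14}^+={}&\sum_{i=1}^{N-1}\frac{(N-i)S_1(i)S_1(N-i)}{i(i+1)}-\tfrac32I^+\nonumber\\
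&+\sum_{j=2}^N\binom Nj(-1)^j\frac{S_1(j-1)}{j-1}\Big[\frac{S_1(P-j)}j-\frac1{N(N+2-j)}\Big]\nonumber\\
={}&P(2S_1S_2+S_{2,1}+2S_{-2,1}+S_{-3})-S_1^3-S_1S_2-S_{2,1}-2S_{1,-2}-S_{-3}\nonumber\\
&-\tfrac52S_1^2+\tfrac12S_2-2S_{-2}-\frac{S_{1,1}}P+\frac{S_1}{P^2}+\frac{2S_1(P)}{NP^2(N+2)}-\tfrac32I^+ .
\end{align}

The function $f_-$ arises from $f_+$ by $1\leftrightarrow2$, $3\leftrightarrow4$. Its chain is (12), (14), (34), and
\begin{equation}
J_{\rm ch}^-=\sum_{a+b+c=\nu}E_{abc}\,\Phi[w_2^a(1-w_3)^b(-w_3)^c].
\end{equation}
The sums over $a,b,c$ are removed by
\begin{equation}
\sum_{M=1}^NS_1(M)\,r^{M-1}z^{N-M}=\frac1{r-z}\Big[S_1r^N-\frac zr\int_0^rdt\,\frac{t^N-z^N}{t-z}\Big],
\end{equation}
which leaves Mellin transforms of logarithms and dilogarithms. The terms $S_1(a+b+2)$, $S_1(b+c+2)$ and $S_1(b)$ give, with $g_0=g_0(N)$,
\begin{align}
m_1&=\frac{S_1^2}P-\frac4{P^3}-2S_{-2,1}-S_{-3}-2S_3-\frac{g_0}N,\nonumber\\
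m_2&=\frac{S_1S_1(P)}P-\frac{5S_1}{P^2}-6S_{-2,1}+5S_{-3}-\frac{g_0}{NP},\nonumber\\
m_3&=\frac{S_1S_1(P)}P-\frac{3S_1}{NP}-\frac{S_1}{P^2}-\frac4{P^3}+\frac2{N^2P}+\frac2{NP^2},
\end{align}
and $J_{\rm ch}^-=m_1+m_2-m_3+(S_1-\frac92)I^-$.

The kernel $K_{23}$ turns the flat weight in $v$ into $-\bar v\ln v-v\ln\bar v-\frac32$, whose moments are $k_i=1/i^2+S_1(i)/(i+1)-3/(2i)$. With (\ref{pf}),
\begin{equation}
J_{23}^-=\frac1P\sum_{i=1}^Nk_i-\frac{2k_P}{NP}=\frac1P\Big[S_{1,1}-\tfrac32S_1+\frac{S_1}P\Big]-\frac{2k_P}{NP}.
\end{equation}
The sum $J^+_{\rm ch}+J^+_{14}+J^-_{\rm ch}+J^-_{23}$ is (\ref{Ja}).

\paragraph{The function \boldmath $J_b$.}
For $f_+$ the three rules give
\begin{align}
V_{13}^+={}&\sum_{1\le i<M\le N}\Big(\frac1{i^2}-\frac1{iM}\Big)S_1(M-i)\nonumber\\
={}&P(S_1S_2-2S_3+S_{2,1})-2S_{1,1,1}+2S_{1,2}-(N-2)S_2-2S_{1,1}+S_1,\\
V_{24}^++V_{31}^+={}&\sum_{j=2}^N\frac{S_1(j)^2-S_2(j)}{j(j-1)}\Big[P-j+(-1)^j\binom Nj\Big]\nonumber\\
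={}&2P(S_3-S_{2,1})-2S_{1,1,1}+2S_{1,2}+(4N+1)S_2-S_1^2-4S_1,\\
V_{42}^+={}&\sum_{a+j\le\nu}(-1)^j\binom{N-1-a}{j+1}S_1(N-1-a-j)\,\Phi[w_1^aw_3^j].
\end{align}
With $\chi(x)=\frac x{x-1}\ln\frac x{x-1}$, the last sum has the generating function
\begin{equation}
\sum_{N\ge2}\frac{V_{42}^+}{x^{N+1}}=\frac1{x-1}\int_0^1\frac{dw}w\,[\chi(x)-\chi(x+w)]\Big[x\ln\frac{x-1+w}x-\ln w\Big].
\end{equation}
Multiplying by $(x-1)^2$ and expanding in $1/x$ gives its second backward difference in $N$. For all $N\ge2$ this is
\begin{equation}
\frac{3S_2-S_1^2}{2N}+\frac{S_1}{N^2}+\frac{2(-1)^N}{N^3}-\frac{S_{1,1}+S_2+2S_{-2}}P+2\,\frac{S_{1,1}(N-1)+S_{-2}(N-1)}{N-1}.
\end{equation}
Summing twice, one finds
\begin{align}
V_{42}^+={}&P(S_{1,2}+2S_{2,1}+S_3+4S_{-3})-3S_{1,1,1}+S_{2,1}-S_{1,2}+S_3-4S_{1,-2}+2S_{-3}\nonumber\\
&-(N+2)S_2+S_1-2S_{1,1}-4S_{-2}-\frac{S_{1,1}+S_2+2S_{-2}}P .
\end{align}

For $f_-$ the sums are
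\begin{align}
V_{13}^-&=\sum_{j+k\le\nu}(-1)^{\nu-j-k}\binom Nk\binom{N-1-k}jS_1(j+1)\,\Phi[w_1^jw_2^k],\nonumber\\
V_{31}^-&=\sum_{j+k\le\nu}(-1)^k\binom{N-1-j}kS_1(k+1)\,\Phi[w_2^jw_3^k],\nonumber\\
V_{24}^-&=\sum_{j+k\le\nu}\frac{(-1)^k\,k!\,(N-1-k)!}{N!}\,\frac{S_1(j+1)}{j+k+1},\nonumber\\
V_{42}^-&=\sum_{j+k\le\nu}(-1)^{j+k}\binom Nk\binom{N-1-k}{j+1}S_1(N-1-j-k)\,\Phi[w_1^jw_3^k].
\end{align}
For the first two it is simpler to let $V_{13}+V_{31}$ act on the weight $w_1/y$ in $\Phi[f]=\int dw_2dw_3\,(w_1/y)f$. The weight becomes
\begin{equation}
\frac{w_1}y\ln\frac{w_2\bar w_2}{w_3y}+\frac{w_3}{yw_2}\ln\frac{\bar w_2y}{w_3}.
\end{equation}
Integrating it with the three terms of (\ref{pf}) gives
\begin{align}
V_{13}^-+V_{31}^-={}&\Big[\frac{2S_{1,1}}N-\frac{S_2(P)}P\Big]-\Big[\frac{\zeta_2}{NP}+\frac1{N^2P^2}\Big]\nonumber\\
&-\Big[\frac1{N^2P^2}-\frac{S_1}{NP^2}+\frac1{P^3}-\frac{2S_{-2}+\zeta_2}{NP}\Big].
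\end{align}
In $V_{24}^-$ we use $P\,k!(N-1-k)!/N!=\binom Nk^{-1}+\binom N{k+1}^{-1}$. The sum over $k$ then telescopes and leaves sums of the type (\ref{g0}), with the result
\begin{equation}
V_{24}^-=\frac1P\Big[S_{1,1}-\frac{S_1}N+\frac{2(S_2+S_{-2})}N-\frac{2(N-1)}{NP^2}\Big].
\end{equation}
In $V_{42}^-$ we integrate over $v$ and $y$ before applying the kernel, and use (\ref{rec}):
\begin{align}
PV_{42}^-&=-\frac2N-\sum_{k=1}^{N-1}\frac{(-1)^k\binom Nk-1}{k(N-k)(P-k)}-\sum_{k=1}^N\binom Pk\frac{(-1)^k}kS_1(P-k)\nonumber\\
&=2S_{1,1}+2S_{-2}+\frac{(N+2)S_1}{NP}+\frac2{P^2}-\frac2{N^2}.
\end{align}
The sum of the eight terms $V_{jk}^\pm$, minus $3I$, is (\ref{Jb}).

\end{document}
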